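# Optimal error estimates for Bloch–Gaussian beam superpositions: all orders, singular lattices, and infinitely many bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the semiclassical Schrödinger equation in a periodic medium, we prove that superpositions of Gaussian beams of order $k$ converge in $L^2$ at the rate $\varepsilon^{\lceil k/2\rceil}$, uniformly through caustics. The rate is optimal for every $k$. The lattice potential may have Coulomb singularities, and the band needs to be simple only along the rays. For data with infinitely many bands we prove convergence, give conditions under which the optimal rate persists, and show that smoothness and separation of the bands imply no rate at all.

## 1. Introduction

For $x\in\mathbb R^d$ and $0<\varepsilon\le1$, consider
$$
i\varepsilon\partial_t\Psi=H^\varepsilon\Psi,\qquad H^\varepsilon=-\tfrac{\varepsilon^2}{2}\Delta+V(x/\varepsilon)+W(x),\qquad \Psi(0,x)=g(x,x/\varepsilon)e^{iS_0(x)/\varepsilon},\tag{1}
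$$
where $V(y)$ and $g(x,y)$ are $2\pi\mathbb Z^d$-periodic in $y$.

**Previous results.** To my knowledge, the best results are the following.

* Liu and Pryporov [LP] give the $L^2$ rate $\varepsilon^{1/2}$ for first-order beams. They assume that $V\in C^2$, that all bands are strictly separated, and that $g$ involves finitely many bands. They leave open Coulomb singularities, higher-order beams, and infinitely many bands.
* For $V=0$, Liu, Runborg and Tanushev [LRT1] proved the rate $\varepsilon^{k/2}$ for beams of order $k$. Their numerics led to the conjecture that the true rate is $\varepsilon^{\lceil k/2\rceil}$; see [LRY, §1]. Zheng [Z] proved this for $k=1$. For general $k$ it is known in maximum norm away from caustics [LRT2].
* A different method, the frozen Gaussian approximation, has error $O(\varepsilon)$ for smooth $V$ and finitely many globally isolated bands [DLY]. It integrates over $2d$-dimensional phase space, whereas a beam superposition is a $d$-dimensional integral. Single wave packets are treated up to the Ehrenfest time in [CS], and effective Hamiltonians, allowing unbounded $V$, in [PST].

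**What is new.**

1. The rate $\varepsilon^{1/2}$ of [LP] improves to $\varepsilon$, and beams of order $k$ have the sharp rate $\varepsilon^{\lceil k/2\rceil}$ (Theorems 1 and 2). For odd $k\ge3$ this is new even when $V=0$, where it proves the Schrödinger case of the conjecture above.
2. These bounds hold for form-bounded $V$, and need a gap only along the rays. The constant is polynomial in the time, the energy, the inverse gap and the norm of the linearized flow.
3. Theorem 3 treats infinitely many bands, with both positive and negative results.

We take $W$, $S_0$ and $x\mapsto g(x,\cdot)$ smooth. Only finitely many derivatives are used, but we do not match the derivative counts of [LP]. For $k\ge3$ and $V\ne0$, the initial data carry the usual adiabatic correctors.

**Ideas used.** The formal construction follows Dimassi, Guillot and Ralston [DGR], with Hagedorn's matrices $Q,P$ [H] and Kato's parallel transport [K]. Non-squeezing comes from [LRT1]. Cancellation between neighbouring beams was identified by Motamed and Runborg [MR] and exploited in [Z, LRT2]. Here it follows at all orders from one exact identity, (13), whose coefficients stay regular at caustics.

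## 2. Setting and results

### Hypotheses

Let $\mathcal H=L^2(\mathbb T^d)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ carries normalized measure, and write $D=-i\nabla$.

**(H1)** $V$ is a real periodic function or signed measure such that, for every $\eta>0$,
$$\int_{\mathbb T^d}|h|^2\,d|V|\le\eta\|\nabla h\|^2+C_\eta\|h\|^2\qquad(h\in C^\infty(\mathbb T^d)).$$

**(H2)** $W$ and $S_0$ are real and smooth, with $\nabla^2W,\ \nabla S_0\in C_b^\infty$.

Hypothesis (H1) covers $V\in L^s$ with $s\ge1$ and $s>d/2$, hence Coulomb singularities for $d\ge2$. It also covers the delta comb for $d=1$.

Define $-\frac{\varepsilon^2}2\Delta+V(\cdot/\varepsilon)$ as a form sum, restrict it to compactly supported elements of its domain, and add $W$. This real symmetric operator has self-adjoint extensions, and $H^\varepsilon$ denotes any of them. The extension is unique if $V$ or $W$ is bounded.

The form sums $H(\xi)=\frac12(D_y+\xi)^2+V$ on $\mathcal H$ have compact resolvent and a common domain $\mathcal D$, which we give the graph norm of $H(0)$. Let $E_1(\xi)\le E_2(\xi)\le\cdots$ be the eigenvalues, and let $\gamma_n=\min_{j\neq n}|E_j-E_n|$. Where $\gamma_n>0$, both $E_n$ and its eigenprojection $\Pi_n$ are analytic.

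### Rays

Fix $T>0$ and a band $n$, and write $E=E_n$, $\Pi=\Pi_n$. The ray from $z$ solves
$$\dot q=\nabla E(p),\qquad \dot p=-\nabla W(q),\qquad (q,p)(0)=(z,\nabla S_0(z)).$$
Let $\Omega_n$ be the open set of $z$ whose ray exists on $[0,T]$ and satisfies $\gamma_n(p)>0$ there. Let $F(t,z)$ be the linearized Hamiltonian flow along the ray. For a closed cube $K\subset\Omega_n$, put
$$\Lambda=\Lambda_n=2+T+\sup_{[0,T]\times K}\big(|p|+|E(p)|+\gamma_n(p)^{-1}+\|F\|\big).$$

A *band datum* is a function $g\in C_c^\infty(\operatorname{int}K;\mathcal H)$ with $g(x)=\Pi(\nabla S_0(x))g(x)$. Finitely many bands, and arbitrary compact supports in $\Omega_n$, reduce to this case by linearity and a partition of unity.

### Beams

The two-scale operator $\mathcal P=-i\varepsilon\partial_t+H(\varepsilon D_x)+W$ satisfies
$$
e^{-i\phi/\varepsilon}\mathcal P(Ae^{i\phi/\varepsilon})=\big(\partial_t\phi+H(\nabla\phi)+W\big)A-i\varepsilon LA-\tfrac{\varepsilon^2}2\Delta A,\tag{2}
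$$
where $L=\partial_t+(D_y+\nabla\phi)\cdot\nabla+\frac12\Delta\phi$, and $\nabla,\Delta$ act in $x$.

We use formal power series in $w=x-q(t,z)$. A dot denotes the time derivative at fixed $w$, so $\partial_tf=\dot f-\dot q\cdot\nabla f$. Functions of $\nabla\phi$ are Taylor expanded at $\nabla\phi|_{w=0}=p$. Lemma 2 constructs series $\phi$ and $A=\sum_{j\ge0}\varepsilon^jA_j$ with
$$
\partial_t\phi+E(\nabla\phi)+W=0,\qquad (H-E)(\nabla\phi)A_j=iLA_{j-1}+\tfrac12\Delta A_{j-2},\tag{3}
$$
where $A_{-1}=A_{-2}=0$. The initial conditions are
$$\phi=S_0(z+w)+\tfrac i2|w|^2,\qquad \Pi(\nabla\phi)A=\Pi(\nabla\phi)g(z+w)\qquad(t=0).$$
Equations (3) make (2) vanish formally.

Give $\varepsilon^jw^\alpha$ the **weight** $2j+|\alpha|$. Let $\phi_k$ be the part of $\phi$ of degree at most $k+1$, and let $A^{[k]}$ be the part of $A$ of weight less than $k$. The superposition of order $k$ is
$$
U_k(t,x)=(2\pi\varepsilon)^{-d/2}\int_K\rho(w/\delta)A^{[k]}e^{i\phi_k/\varepsilon}\Big|_{w=x-q(t,z)}dz,\qquad \Psi_k(t,x)=U_k(t,x)(x/\varepsilon).
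$$
Here $\rho$ is a fixed smooth cutoff, equal to $1$ for $|w|\le1$ and to $0$ for $|w|\ge2$. The radius $\delta\in(0,\infty]$ is the largest for which $\operatorname{Im}\phi_k\ge\frac12\operatorname{Im}\phi_1$ on $[0,T]\times K\times\{|w|\le2\delta\}$. Thus $\delta=\infty$ for $k=1$. Choosing a smaller $\delta$ only replaces $\Lambda$ by $\Lambda+\delta^{-1}$ below.

Finally, define the correctors
$$g^{(\ell)}(x)=\sum_{j+r=\ell}\frac1{2^rr!}\Delta_w^r\big[A_j(0,x-w,w)\big]_{w=0},$$
where the arguments of $A_j$ are $(t,z,w)$. Only terms of weight at most $2\ell$ contribute, and $g^{(0)}=g$.

### Results

Throughout, $m=\lceil k/2\rceil$.

**Theorem 1.** Let $k\ge1$, let $g$ be a band datum, and let $\Psi$ solve (1) with initial amplitude $\sum_{\ell<m}\varepsilon^\ell g^{(\ell)}$. For $k\le2$ this amplitude is $g$ itself. Then
$$\sup_{0\le t\le T}\|\Psi(t)-\Psi_k(t)\|_{L^2}\le C\Lambda^{\mu}\|g\|_{C^\mu(\mathbb R^d;\mathcal H)}\ \varepsilon^{\lceil k/2\rceil}.$$
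The integer $\mu\ge d$ depends only on $d$ and $k$. The constant $C$ is independent of $\varepsilon,n,T,g$, and of $K$ inside a fixed ball.

Two special cases deserve mention.

* *The beams of [LP].* These have phase $\phi_1$ and an amplitude $b_0+\varepsilon b_1$ with $b_0|_{w=0}=A^{[1]}$. The amplitude involves Bloch functions continued to the complex point $\nabla\phi_1$. We cut it off to a neighbourhood of the ray, where this continuation exists. The error is then $O(\varepsilon)$ for these beams too (§6).
* *The scalar case.* If $V=0$ and $g$ is independent of $y$, everything below applies with $\mathcal H=\mathcal D=\mathbb C$, $D_y=0$, $E=|\xi|^2/2$ and $\Pi=1$. There is no gap condition, $g^{(\ell)}=0$ for $\ell\ge1$, and $\Psi_k$ is exactly the superposition of [LRT1, LRT2].

**Theorem 2 (sharpness).**

(a) In the scalar case take $d=1$, $W=\cos x$, $S_0=0$, and $g=1$ near $0$. For each $k$ and each sufficiently small $t>0$ there is $C_k(t)>0$ such that
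$$\|\Psi_k(t)-e^{-itH^\varepsilon/\varepsilon}\Psi_k(0)\|=C_k(t)\varepsilon^m+O(\varepsilon^{m+1}).$$
Hence no family of exact solutions is within $o(\varepsilon^m)$ of $\Psi_k$ on $[0,t]$.

(b) For $k=1$, the rate $\varepsilon$ in Theorem 1 is attained for every $V$ and every band that is simple somewhere.

Call $W$ *non-degenerate* if it is affine, or if $d=1$ and $\inf|W'|>0$.

**Corollary (long times).** If $\gamma_n>0$ everywhere, the error in Theorem 1 is at most $Ce^{CT}\varepsilon^m$. If $W$ is also non-degenerate, it is at most $C(1+T)^C\varepsilon^m$.

**Theorem 3 (infinitely many bands).** Let $K$ be a closed cube and let $g\in C_c^\infty(\operatorname{int}K;\mathcal H)$ be arbitrary. Put $g_n=\Pi_n(\nabla S_0)g$, and let $\Psi_{k,n}$ be its superposition when $K\subset\Omega_n$.

(a) *Convergence.* Suppose each $K\setminus\Omega_n$ has measure zero. Choose $\vartheta_{n,J}\in C_c^\infty(\Omega_n;[0,1])$ tending to $1$ a.e. on $K$ as $J\to\infty$. If $J=J(\varepsilon)\to\infty$ slowly enough, the difference between the solution of (1) and the first-order superposition for $g^J=\sum_{n\le J}\vartheta_{n,J}g_n$ tends to $0$ in $L^\infty(0,T;L^2)$.

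(b) *Optimal rate.* Suppose $K\subset\Omega_n$ for all $n$, and $\sum_n\Lambda_n^\mu\|g_n\|_{C^\mu}<\infty$. Then $\sum_n\Psi_{k,n}$ converges and has error $O(\varepsilon^m)$, with the correctors of all bands included in the data if $k\ge3$. If $\inf_\xi\gamma_n(\xi)\ge cn^{-\beta}$ and $W$ is non-degenerate, then $\Lambda_n$ grows at most polynomially in $n$. Sufficiently fast polynomial decay of $\|g_n\|_{C^\mu}$ is then enough.

(c) *No rate in general.* Let $d=1$, $W=-x$, $S_0=x/4$ and $T=1/2$. Fix $a\in C_c^\infty(\mathbb R)$ with $\|a\|_{L^2}=1$, and any positive function $\omega$ with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. For a residual set of $(V,h)\in C^\infty(\mathbb T;\mathbb R)\times C^\infty(\mathbb T;\mathbb C)$, all bands are strictly separated, but for $g=a(x)h(y)$,
$$\limsup_{\varepsilon\to0}\ \frac1{\omega(\varepsilon)}\inf_{\mathcal N\subset\mathbb N}\Big\|\Psi(T)-\sum_{n\in\mathcal N}\Psi_{1,n}(T)\Big\|=\infty.$$

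For example, the repulsive Kronig–Penney delta comb satisfies the gap condition in (b) with $\beta=0$ [AGHH, Ch. III.2].

## 3. Restriction to $y=x/\varepsilon$

Write $\tau U(x)=U(x,x/\varepsilon)$. The arXiv version of [LP] bounds $\|\tau U\|$ by $C\|U\|_{L^2_{x,y}}$. This fails for $\varepsilon$-dependent $U$: take $U=a(x)h(y-x/\varepsilon)$ with $h(0)=1$ and $\|h\|$ small. We use instead the norm
$$\|U\|_*=\sum_{|\alpha|\le d}\|(\varepsilon\partial_x)^\alpha U\|_{L^2(\mathbb R^d;\mathcal H)}.$$
It needs no regularity in $y$, which is what allows singular $V$.

**Lemma 1.** The map $\tau$ extends to $H^d(\mathbb R^d;\mathcal H)$, and
$$\|\tau U\|\le C\|U\|_*.\tag{4}$$
If $d=1$, then
$$\big|\,\|\tau U\|-\|U\|\,\big|\le4\pi\varepsilon\|\partial_xU\|.\tag{5}$$
If $U\in C^1([0,T];\mathcal S(\mathbb R^d;\mathcal D))$ and $\Psi(t)=e^{-itH^\varepsilon/\varepsilon}\Psi(0)$, then
$$\|\Psi(t)-\tau U(t)\|\le\|\Psi(0)-\tau U(0)\|+\frac C\varepsilon\int_0^t\|\mathcal PU\|_*\,ds.\tag{6}$$

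*Proof.* Tile $\mathbb R^d$ by cubes $Y$ of side $2\pi\varepsilon$. For fixed $y$, the rescaled Sobolev inequality gives
$$\sup_{x\in Y}|U(x,y)|^2\le C\varepsilon^{-d}\sum_{|\alpha|\le d}\int_Y|(\varepsilon\partial_x)^\alpha U(x',y)|^2dx'.$$
Set $y=x/\varepsilon$, integrate over $x\in Y$, and sum over $Y$. This proves (4).

For $d=1$, let $\bar U$ be the average of $U$ in $x$ on each $Y$. Then $\|\tau\bar U\|=\|\bar U\|$, and on $Y$,
$$|U-\bar U|^2(x,y)\le2\pi\varepsilon\int_Y|\partial_xU(x',y)|^2dx'.$$
So $\|U-\bar U\|$ and $\|\tau(U-\bar U)\|$ are both at most $2\pi\varepsilon\|\partial_xU\|$. This proves (5).

By a periodic partition of unity, the bound (H1) also holds on $\mathbb R^d$. The domain of the form sum therefore consists of the $\psi\in H^1$ for which the distribution $(-\frac{\varepsilon^2}2\Delta+V(\cdot/\varepsilon))\psi$ lies in $L^2$. For $U=f(x)h(y)$ with $f\in C_c^\infty$ and $h\in\mathcal D$, Leibniz's rule gives
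$$\tau U\in D(H^\varepsilon),\qquad H^\varepsilon\tau U=\tau\big(H(\varepsilon D_x)+W\big)U.$$
By density, (4), and closedness of $H^\varepsilon$, this extends to $\mathcal S(\mathbb R^d;\mathcal D)$. Duhamel's formula gives (6). ∎

## 4. Construction, with polynomial bounds

Write $X\lesssim Y$ for $X\le C\Lambda^\mu Y$, with constants as in Theorem 1. They may change from line to line and may depend on the number of derivatives taken. For quantities linear in $g$, a factor $\|g\|_{C^\mu}$ is understood.

A smooth function of $(t,z,w)\in[0,T]\times K\times\mathbb R^d$ is *tame* if it and each of its derivatives are $\lesssim(1+|w|)^\mu$. For two-scale functions, $U=O(\varepsilon^s)$ means $\sup_t\|U\|_*\lesssim\varepsilon^s$.

We use the following principle. A linear ODE in $t$ has a tame solution if its coefficients, source and initial data are tame and its propagator has norm $\lesssim1$. This follows by differentiating in $z$ and applying Duhamel's formula inductively. Time derivatives are then read off from the equation.

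**Lemma 2.** Equations (3), with the stated initial conditions, have a unique formal solution. Its coefficients are tame. Those of $A$ are tame with values in $\mathcal D$ and vanish for $z\notin\operatorname{supp}g$. Also $\delta^{-1}\lesssim1$.

Moreover $\phi_1=S+p\cdot w+\frac12w\cdot Mw$ with $S$ real, and there is a tame matrix $Q$ with tame inverse such that
$$\operatorname{Im}M=(QQ^*)^{-1},\tag{7}$$
$$\partial_{z_l}\big[\phi_1(t,z,x-q(t,z))\big]=-i(Q^{-1}w)_l+\tfrac12w\cdot(\partial_{z_l}M)w.\tag{8}$$

*Proof.* **Spectral data.** By (H1), $\|D_yh\|^2\le C\|h\|_{\mathcal D}\|h\|$. Hence
$$\|h\|_{\mathcal D}\le C\big(\|H(\xi)h\|+(1+|\xi|^2)\|h\|\big).$$
So on the circle $|\lambda-E(p)|=1/(2\Lambda)$, the resolvent $(H(p)-\lambda)^{-1}:\mathcal H\to\mathcal D$ has norm $\lesssim1$. For $\xi$ near $p$ we have
$$\Pi=\frac{-1}{2\pi i}\oint(H-\lambda)^{-1}d\lambda,\qquad E\Pi=H\Pi,\qquad R:=\frac1{2\pi i}\oint\frac{(H-\lambda)^{-1}}{\lambda-E}\,d\lambda.$$
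Here $R$ is the reduced resolvent, so $(H-E)R=1-\Pi$ and $\Pi R=0$. Differentiating these formulas shows that all derivatives at $p$ of $E$, and of $\Pi,R:\mathcal H\to\mathcal D$, are $\lesssim1$.

**Rays.** It follows that $|q|\lesssim1$. Since $F$ is symplectic, $\|F(t)F(s)^{-1}\|\le\Lambda^2$. Each $z$-derivative of $(q,p)$ or $F$ solves the linearized equation, with a source built from derivatives already estimated. Thus $q,p,F$ are tame.

**Phase.** Define
$$\binom QP=F\binom{I}{S_0''(z)+iI},\qquad \dot S=p\cdot\dot q-E(p)-W(q),\qquad S(0)=S_0(z).$$
Conservation of the symplectic form gives
$$Q^TP=P^TQ,\qquad Q^*P-P^*Q=2iI,\qquad Q^T\partial_zp-P^T\partial_zq=-iI.\tag{9}$$
The second identity implies $|\zeta|^2\le|Q\zeta||P\zeta|$ for $\zeta\in\mathbb C^d$, so $\|Q^{-1}\|\le\|P\|$. The matrix $M=PQ^{-1}$ is therefore tame and symmetric. It satisfies (7) and $\dot M+ME''M+W''=0$. This solves the eikonal equation in degrees $0,1,2$.

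We have $\partial_{z_l}S=p\cdot\partial_{z_l}q$, since the difference vanishes initially and has zero time derivative. The left side of (8) is thus
$$(\partial_{z_l}p-M\partial_{z_l}q)\cdot w+\tfrac12w\cdot(\partial_{z_l}M)w.$$
By (9), $\partial_zp-M\partial_zq=-i(Q^T)^{-1}$. This proves (8).

Put $v=\nabla E(\nabla\phi)$ and $X=\partial_t+v\cdot\nabla$. Since $\dot Q=E''P$,
$$v-\dot q=\dot QQ^{-1}w+O(|w|^2).\tag{10}$$
Let $\phi^{(r)}$ be the homogeneous part of degree $r\ge3$. The eikonal equation in degree $r$ expresses $\frac d{dt}[\phi^{(r)}(Qw)]$ as a polynomial, with tame coefficients, in parts of lower degree. By induction, $\phi$ exists, is unique, and has tame coefficients.

For $|w|\le1$ we have $|\phi_k-\phi_1|\lesssim|w|^3$, while $\operatorname{Im}\phi_1\ge|w|^2/(2\|Q\|^2)$. Hence $\delta^{-1}\lesssim1$.

**Amplitude.** Let $G=H-E$. Subscripts on $G$ and $\Pi$ denote $\xi$-derivatives, repeated indices are summed, and operators are evaluated at $\nabla\phi$. Then
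$$L=X+\tfrac12\operatorname{div}v+G_a\partial_a+\tfrac12(\partial_a\partial_b\phi)G_{ab}.$$
Differentiating $G\Pi=0$ and using $\Pi G=0$ gives
$$\Pi G_a\Pi=0,\qquad \Pi(G_{ab}\Pi+G_a\Pi_b+G_b\Pi_a)=0.$$
If $B=\Pi B$, then $\partial_aB=(\partial_a\partial_b\phi)\Pi_bB+\Pi\partial_aB$. So the last two terms of $L$ cancel in $\Pi LB$.

Let $\Pi'$ be the derivative of $\Pi(\nabla\phi)$ along $X$. Since $\Pi\Pi'\Pi=0$, the operator
$$\mathcal L=X-[\Pi',\Pi]+\tfrac12\operatorname{div}v$$
commutes with $\Pi$. By the cancellation just shown, $\Pi LB=\mathcal LB$ whenever $B=\Pi B$.

An equation $\mathcal LB=f$ for $\mathcal H$-valued series can be solved degree by degree. By (10), the polynomial $\tilde B=(\det Q)^{1/2}B^{(r)}(Qw)$ satisfies
$$\tfrac d{dt}\tilde B=\big[\tfrac d{dt}\Pi(p),\Pi(p)\big]\tilde B+\text{known terms}.$$
The commutator is skew-adjoint, so the propagator is unitary. Thus $B$ is unique, and its coefficients are tame if those of $f$ and $B(0)$ are. If $f$ and $B(0)$ lie in the range of $\Pi$, uniqueness gives $B=\Pi B$. The coefficients are then tame in $\mathcal D$.

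Now let $f_j=iLA_{j-1}+\frac12\Delta A_{j-2}$, and suppose $\Pi f_j=0$, as is true for $j=0$. The $j$-th amplitude equation in (3) says that $A_j=Rf_j+B_j$ with $B_j=\Pi B_j$. The next solvability condition, $\Pi f_{j+1}=0$, is
$$\mathcal LB_j=\Pi\big(\tfrac i2\Delta A_{j-1}-LRf_j\big).$$
This determines $B_j$ from its initial value and closes the induction. The support property follows by linearity. ∎

In particular, $A^{[1]}$ is $(\det Q)^{-1/2}$ times the parallel transport of $g(z)$. Writing $A^{[1]}=a\chi(p)$ with a normalized Bloch function $\chi$, we get
$$\dot a=a\big(\nabla W(q)\cdot\langle\nabla_\xi\chi,\chi\rangle-\tfrac12\operatorname{tr}(E''M)\big),$$
which is the amplitude equation of [LP].

## 5. Cancellation through caustics

For a function $b(t,z,w)$, set
$$I[b](t,x)=(2\pi\varepsilon)^{-d/2}\int_K\big(be^{i\phi_1/\varepsilon}\big)(t,z,x-q(t,z))\,dz.$$
Let $|f|_s=\sum_{|\alpha|+|\beta|\le s}\|u^\alpha\partial_u^\beta f\|_{L^2(\mathbb R^d_u;\mathcal H)}$.

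**Lemma 3.** Fix $t$ and put $f_z(u)=b(t,z,\sqrt\varepsilon u)e^{iu\cdot Mu/2}$. If $f_z$ is a continuous family of Schwartz functions, then $\|I[b]\|_*\lesssim\sup_z|f_z|_{2d+1}$.

*Proof.* The integrand is
$$\varphi_z(x)=e^{i(S+p\cdot(x-q))/\varepsilon}f_z\big((x-q)/\sqrt\varepsilon\big).$$
Applying $\varepsilon\partial_x$ replaces $f_z$ by $(ip+\sqrt\varepsilon\partial_u)f_z$. It therefore suffices to show $\|I[b]\|_{L^2}\lesssim1$ when $|f_z|_{d+1}\le1$.

Let $Y$ be one of the symmetric operators $x_l$ or $\varepsilon D_{x_l}$, and let $y(z)$ be the corresponding coordinate of $\Gamma(z)=(q,p)$. For $j\le d+1$,
$$\|(Y-y(z))^j\varphi_z\|\le\varepsilon^{d/4+j/2}.$$
Write $y(z')-y(z)=(Y-y(z))-(Y-y(z'))$, raise this to the power $d+1$, and expand inside $\langle\varphi_z,\varphi_{z'}\rangle$. Together with the trivial bound, this gives
$$|\langle\varphi_z,\varphi_{z'}\rangle|\le C\varepsilon^{d/2}\big(1+|\Gamma(z)-\Gamma(z')|/\sqrt\varepsilon\big)^{-d-1}.\tag{11}$$

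Since $\partial_z\Gamma=F\binom I{S_0''}$, we have $|\partial_z\Gamma\,\zeta|\ge|\zeta|/\Lambda$. As $\Gamma$ is tame, $K$ splits into $\lesssim1$ subcubes on each of which $|\Gamma(z')-\Gamma(z'')|\ge|z'-z''|/(2\Lambda)$.

Fix $z$, and let $z_*$ minimize $|\Gamma(\cdot)-\Gamma(z)|$ on one subcube. For $z'$ in that subcube,
$$|\Gamma(z')-\Gamma(z)|\ge\tfrac12|\Gamma(z')-\Gamma(z_*)|\ge|z'-z_*|/(4\Lambda).$$
So the integral of (11) over $K\times K$ is $\lesssim\varepsilon^d$. This cancels the factor $(2\pi\varepsilon)^{-d}$ in $\|I[b]\|^2$. ∎

An *amplitude* is a finite sum $b=\sum_{j\in\mathbb Z}\varepsilon^jb_j$, where the $b_j$ are tame, $\mathcal H$-valued, independent of $\varepsilon$, and vanish for $z\notin\operatorname{supp}g$. It has *weight $\ge\nu$* if every monomial of its Taylor series in $w$ does.

A *symbol* is a finite sum of terms $be^{i\theta/\varepsilon}$ such that:

* $b$ is an amplitude of weight $\ge0$;
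* $\theta$ is tame, scalar, independent of $\varepsilon$, and $O(|w|^3)$ at $w=0$;
* $\operatorname{Im}\theta\ge-\frac12\operatorname{Im}\phi_1$ on $\operatorname{supp}b$.

Since $\theta/\varepsilon$ has weight $\ge1$, a symbol has a formal expansion with finitely many monomials of each weight.

**Proposition 4.** Suppose the expansion of a symbol $\sigma$ contains only weights $\ge\nu$, where $\nu\ge0$ is an integer. Let $s=\lceil\nu/2\rceil$. Then there is a tame $c(t,z)$, independent of $\varepsilon$ and supported in $z\in\operatorname{supp}g$, such that
$$I[\sigma]=\varepsilon^sI[c]+O(\varepsilon^{s+1}).$$
In particular, $I[\sigma]=O(\varepsilon^{\lceil\nu/2\rceil})$.

*Proof.* **Step 1: the basic bound.** Let $b$ be an amplitude of weight $\ge N$. By Taylor's formula, every $u$-derivative of $b(t,z,\sqrt\varepsilon u)$ is $\lesssim\varepsilon^{N/2}(1+|u|)^\mu$. By (7) and Lemma 3,
$$I[b]=O(\varepsilon^{N/2}).\tag{12}$$

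**Step 2: reduction to monomials.** Take $N=2s+2$, and write each term of $\sigma$ as
$$be^{i\theta/\varepsilon}=b\sum_{l<N}\frac{(i\theta/\varepsilon)^l}{l!}+\frac{b\,(i\theta/\varepsilon)^N}{(N-1)!}\int_0^1(1-r)^{N-1}e^{ir\theta/\varepsilon}dr.$$
The last term contributes $O(\varepsilon^{N/2})$ by Lemma 3. Indeed, $b(\theta/\varepsilon)^N$ has weight $\ge N$, the $u$-derivatives of $\theta(t,z,\sqrt\varepsilon u)/\varepsilon$ are $\lesssim(1+|u|)^\mu$, and on $\operatorname{supp}b$,
$$|e^{ir\theta/\varepsilon}e^{iu\cdot Mu/2}|\le e^{-u\cdot(\operatorname{Im}M)u/4}.$$
The first term is an amplitude. By (12) we may replace it by its Taylor monomials of weight $<N$. So we may assume that $\sigma$ is a finite sum of monomials $\varepsilon^jc_{j\alpha}(t,z)w^\alpha$ of weight $\ge\nu$.

**Step 3: integration by parts.** Let $\Phi=\phi_1(t,z,x-q(t,z))$. By (8),
$$w_je^{i\Phi/\varepsilon}=\sum_lQ_{jl}\Big(\varepsilon\partial_{z_l}-\tfrac i2w\cdot(\partial_{z_l}M)w\Big)e^{i\Phi/\varepsilon}.$$
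Integrate by parts in $z$. There are no boundary terms, because $\operatorname{supp}g\subset\operatorname{int}K$. For any monomial $b$ we obtain the exact identity
$$
I[w_jb]=\sum_lI\Big[\varepsilon Q_{jl}\,\partial_{z_l}q\cdot\nabla_wb\;-\;\varepsilon\,\partial_{z_l}(Q_{jl}b)\;-\;\tfrac i2Q_{jl}\big(w\cdot(\partial_{z_l}M)w\big)b\Big].\tag{13}
$$
Here $\partial_{z_l}$ is taken at fixed $w$. The matrix $\partial_zq$, which is singular at caustics, is never inverted.

Suppose $w_jb$ has weight $\kappa$ and degree $r$ in $w$. The last two terms in (13) have weight $\kappa+1$. The first has weight $\kappa$ and degree $r-2$, and it vanishes if $r=1$.

Iterate on the first term. Inside $I$, a monomial of odd weight $\kappa$ is thereby replaced by monomials of weight $\kappa+1$. A monomial of even weight $\kappa$ is replaced by one term $\varepsilon^{\kappa/2}c(t,z)$ plus monomials of weight $\kappa+1$.

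Do this successively for $\kappa=\nu,\dots,N-1$. The only even value in this range is $2s$. What remains has weight $\ge N$, and contributes $O(\varepsilon^{s+1})$ by (12). ∎

## 6. Proof of Theorem 1

Let $N=2m+2$. We compare both $\Psi$ and $\Psi_k$ with the auxiliary superposition $\Psi_N$, as in [LRT2].

**Residual.** By (2), $\mathcal PU_N=I[be^{i(\phi_N-\phi_1)/\varepsilon}]$, where $b$ is an amplitude supported within the cutoff. The right side of (2) is a polynomial expression in
$$\partial_t\phi,\quad\nabla\phi,\quad\varepsilon\Delta\phi,\quad A,\quad\varepsilon\partial_tA,\quad\varepsilon\nabla A,\quad\varepsilon^2\Delta A,$$
and it vanishes for the full formal series. Each listed quantity has weight $\ge0$, and truncation changes it only in weights $\ge N$. The cutoff does not affect Taylor series. So $b$ has weight $\ge N$, and Proposition 4 gives
$$\mathcal PU_N=O(\varepsilon^{m+1}).$$

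**Initial data.** Let $\tilde\theta$ be $S_0(z+w)$ minus its Taylor polynomial of degree $2$ in $w$. It is real and tame. At $t=0$, put $\tilde U=I[A^{[N]}e^{i\tilde\theta/\varepsilon}]$. The symbols of $\tilde U$ and $U_N(0)$ agree in weights $<N$, so $U_N(0)-\tilde U=O(\varepsilon^{m+1})$. Explicitly,
$$\tilde U(x)=e^{iS_0(x)/\varepsilon}(2\pi\varepsilon)^{-d/2}\int A^{[N]}(0,x-w,w)\,e^{-|w|^2/2\varepsilon}dw.$$
Apply Taylor's formula to $w\mapsto A^{[N]}(0,\cdot-w,w)\in H^d(\mathbb R^d;\mathcal H)$ and compute the Gaussian moments. The result is
$$\tilde U=e^{iS_0/\varepsilon}\sum_{\ell<m}\varepsilon^\ell g^{(\ell)}+O(\varepsilon^m).$$
By (4) and (6), and since $T\le\Lambda$, we get $\sup_t\|\Psi-\Psi_N\|\lesssim\varepsilon^m$.

**Comparison of orders.** Both $A^{[N]}-A^{[k]}$ and $(\phi_N-\phi_k)/\varepsilon$ have weight $\ge k$. So $U_N-U_k=I[\sigma]$ for a symbol $\sigma$ containing only weights $\ge k$. Proposition 4 and (4) give
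$$\sup_t\|\Psi_N-\Psi_k\|\lesssim\varepsilon^{\lceil k/2\rceil}.$$
This proves Theorem 1. ∎

The cut-off amplitude of [LP] differs from $A^{[1]}$ by an amplitude of weight $\ge1$. By Proposition 4, the two superpositions differ by $O(\varepsilon)$, as claimed in §2.

## 7. Proof of Theorem 2

**(a)** In the scalar case $\dot q=p$, so
$$\partial_t\phi+\tfrac12(\phi')^2=\dot\phi+\tfrac12(\phi'-p)^2-\tfrac12p^2,\qquad LA=\dot A+(\phi'-p)A'+\tfrac12\phi''A.$$
Truncation at order $k$ changes the first expression only in weights $\ge k+2$. It changes $LA$ and $\varepsilon A''$ only in weights $\ge k$. By (2), the symbol of $\mathcal PU_k$ has weight $\ge k+2$. Hence
$$\mathcal PU_k=\varepsilon^{m+1}I[c]+O(\varepsilon^{m+2})\tag{14}$$
for a smooth $c$.

At time $s$, $I[c]$ is the first-order superposition for the initial amplitude $\beta_s=Q(s,\cdot)^{1/2}c(s,\cdot)$. By Theorem 1 it equals $e^{-isH^\varepsilon/\varepsilon}\beta_s+O(\varepsilon)$ in $L^2$, uniformly in $s$. Duhamel's formula gives
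$$e^{itH^\varepsilon/\varepsilon}\Psi_k(t)-\Psi_k(0)=i\varepsilon^m\int_0^t\beta_s\,ds+O(\varepsilon^{m+1}).$$
Since $\beta_s$ is continuous in $s$, it suffices to show $c(0,\cdot)\ne0$.

At $t=0$ and for $z$ near $0$, we have $p=0$, $\phi=iw^2/2$ and $A=1$. Equations (3) give $\dot\phi=w^2/2-W(z+w)$ and $\dot A=-i/2$. So for small $x$ and $w$, with $z=x-w$, the residual amplitude is
$$r(x,w)=W(x)-\sum_{j\le k+1}\frac{W^{(j)}(x-w)}{j!}w^j=\frac1{(k+1)!}\int_0^wW^{(k+2)}(x-s)\,s^{k+1}ds.$$
Expanding,
$$r=\frac{W^{(k+2)}(x)}{(k+2)!}w^{k+2}-\frac{W^{(k+3)}(x)}{(k+3)(k+1)!}w^{k+3}+O(|w|^{k+4}).$$
Of these two powers of $w$, the even one is $w^{2m+2}$. Integrate against $(2\pi\varepsilon)^{-1/2}e^{-w^2/2\varepsilon}$, noting that $w$ away from $0$ contributes an exponentially small amount. Uniformly near $x=0$,
$$\mathcal PU_k(0,x)=c_k\varepsilon^{m+1}W^{(2m+2)}(x)+O(\varepsilon^{m+3/2}),\qquad c_k\ne0.$$
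Since $W^{(2m+2)}=\pm\cos x$, (14) forces $c(0,\cdot)\neq0$.

**(b)** Take $\gamma_n(\xi_0)>0$, $W=0$, $S_0=\xi_0\cdot x$ and $g=a(x)\chi(y)$. Here $0\ne a\in C_c^\infty$, and $\chi$ is a unit vector in the range of $\Pi_n(\xi_0)$. Then $U_1(0)=e^{iS_0/\varepsilon}(e^{\varepsilon\Delta/2}a)\chi$. By (4) and periodic averaging, the error at $t=0$ is $\frac\varepsilon2\|\Delta a\|+o(\varepsilon)$. ∎

## 8. Long times and infinitely many bands

### Proof of the Corollary

If $\gamma_n>0$ everywhere, then $E_n$ is smooth and periodic, and $\inf\gamma_n>0$. Thus $|q|\le C(1+T)$, $|p|\le C(1+T)^2$, and $\|F\|\le e^{CT}$ by Gronwall's inequality. This gives the first claim.

For the second, let $(\hat q,\hat p)$ solve the linearized equations. If $W$ is affine, $\hat p$ is constant and $\|F\|\le1+T\sup\|E''\|$.

If $d=1$ and $\inf|W'|>0$, then $\hat e=E'(p)\hat p+W'(q)\hat q$ is constant, and
$$\frac d{dt}\,\frac{\hat p}{W'(q)}=-\frac{W''(q)}{W'(q)^2}\,\hat e,\qquad \hat q=\frac{\hat e-E'(p)\hat p}{W'(q)}.$$
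In both cases $|q|$, $|p|$ and $\|F\|$ are bounded by a fixed polynomial in $T$, $\sup|\nabla E|$ and $\sup\|E''\|$. Apply Theorem 1. ∎

### Proof of Theorem 3(a)

For almost every $x\in K$, all eigenvalues of $H(\nabla S_0(x))$ are simple. Completeness and dominated convergence give $g^J\to g$ in $L^2(\mathbb R^d;\mathcal H)$. By (4), unitarity and Theorem 1, the error is at most
$$C\|g-g^J\|_{L^2(\mathbb R^d;\mathcal H)}+C_J\varepsilon.$$
Let $J(\varepsilon)\to\infty$ so slowly that $C_{J(\varepsilon)}\varepsilon\to0$. ∎

### Proof of Theorem 3(b)

By Lemma 2, we may take $\mu$ in Theorem 1 so large that $\|g_n^{(\ell)}\|_{H^d}\le C\Lambda_n^\mu\|g_n\|_{C^\mu}$ for $\ell<m$. The initial data are then summable in $L^2$ by (4), and $\sum g_n=g$. The constant in Theorem 1 is independent of $n$, so we may sum the error bounds. This proves the first assertion.

By the min-max principle, $|E_n|\le Cn^{2/d}$. If $\gamma_n\ge cn^{-\beta}$, the spectral bounds in Lemma 2 and periodicity show that $\sup|\nabla E_n|$ and $\sup\|E_n''\|$ grow at most polynomially in $n$. By the proof of the Corollary, so does $\Lambda_n$. ∎

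### Proof of Theorem 3(c)

We use two known facts about Hill's operator.

* Potentials with all gaps open form a dense $G_\delta$ in $C^\infty(\mathbb T;\mathbb R)$ [S].
* Real potentials with only finitely many open gaps are smooth, and are dense in $H^s(\mathbb T;\mathbb R)$ for every integer $s\ge0$. Hence they are dense in $C^\infty(\mathbb T;\mathbb R)$. This goes back to Marchenko and Ostrovskii; see [KP].

Recall also that the eigenvalues of $H(\xi)$ are simple for $\xi\notin\frac12\mathbb Z$, and at most double otherwise. A closed odd-numbered gap is a double eigenvalue of $H(\frac12)$.

**Step 1: the exact solution.** Here $p(t)=\frac14+t$ on every ray. Let $h_\zeta$ solve
$$i\varepsilon\dot h_\zeta=H(p(t)+\varepsilon\zeta)h_\zeta,\qquad h_\zeta(0)=h.$$
Define $u$ through its Fourier transform in $x$ by $\hat u(t,\zeta)=\hat a(\zeta)h_\zeta(t)$.

Since $V$ and $h$ are smooth, the Dyson series in $V$ shows that all $\zeta$-derivatives of $h_\zeta$ grow at most polynomially in every $H^s(\mathbb T)$. So (6) applies. As $\mathcal P(e^{ipx/\varepsilon}u)=0$, we get $\Psi=e^{ipx/\varepsilon}\tau u$. By unitarity, $\|\partial_xu\|=\|a'\|\|h\|$.

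For every smooth $(V,h)$ define
$$D_n(\varepsilon)=\|\Pi_n(\tfrac34)u(T)\|_{L^2(\mathbb R;\mathcal H)}-\|\Pi_n(\tfrac14)h\|.$$
For fixed $n$ and $\varepsilon$, this is continuous in $(V,h)$. It measures the gain in norm of band $n$.

**Step 2: beams cannot gain norm.** Suppose all gaps are open. In band $n$ we have $q=z+s_n(t)$, $P=i$ and $Q=1+i\int_0^tE_n''(p)$, and $S-pz$ is independent of $z$. Therefore
$$U_{1,n}(T)=e^{3ix/(4\varepsilon)}a_n(x)h_n,\qquad |\hat a_n(\zeta)|=|e^{-\varepsilon Q\zeta^2/2}\hat a(\zeta)|\le|\hat a(\zeta)|.$$
Here $h_n$ lies in the range of $\Pi_n(\frac34)$, and $\|h_n\|=\|\Pi_n(\frac14)h\|$.

For any $\mathcal N\subset\mathbb N$, the orthogonal sum $Y=\sum_{n\in\mathcal N}a_nh_n$ thus satisfies
$$\|\partial_xY\|\le\|a'\|\|h\|,\qquad \|\Pi_n(\tfrac34)Y\|\le\|\Pi_n(\tfrac14)h\|\quad\text{for all }n.$$
Applying (5) to $u(T)-Y$ gives, for all $n$ and $\mathcal N$,
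$$\Big\|\Psi(T)-\sum_{j\in\mathcal N}\Psi_{1,j}(T)\Big\|\ge D_n(\varepsilon)-8\pi\varepsilon\|a'\|\|h\|.\tag{15}$$

**Step 3: a closed gap exchanges two bands.** Now suppose instead that $E_n(\frac12)=E_{n'}(\frac12)$ with $|n-n'|=1$. The eigenspace has an orthonormal basis $e^{-iy/2}\psi_1,\ e^{-iy/2}\psi_2$, with $\psi_1,\psi_2$ real and antiperiodic.

In this basis the compression of $\partial_\xi H$ has zero diagonal. Its off-diagonal entries have modulus half that of the Wronskian of $\psi_1,\psi_2$, which is nonzero. So the two analytic eigenvalue branches given by Rellich's theorem cross transversally.

Hence there is an analytic normalized eigenpair $(e(\xi),\chi(\xi))$ on $(0,1)$, with $e=E_{n'}$ for $\xi<\frac12$ and $e=E_n$ for $\xi>\frac12$. Choose its phase so that $\langle\chi',\chi\rangle=0$.

We follow Kato's adiabatic argument [K]. Fix $\zeta$, put $\xi=p(t)+\varepsilon\zeta$, and let $\tilde h=\exp\big(\frac i\varepsilon\int_0^te\big)h_\zeta$. Then $i\varepsilon\partial_t\tilde h=(H-e)\tilde h$, so
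$$\tfrac d{dt}\langle\tilde h,\chi\rangle=\langle\tilde h,\chi'\rangle.$$
Where $|\xi-\frac12|\ge\eta$, we can write $\chi'=(H-e)r$ with $r$ smooth. The right side then equals $i\varepsilon\langle\partial_t\tilde h,r\rangle$, and its integral is $O_\eta(\varepsilon)$ by integration by parts. The remaining times contribute $O(\eta)$.

Letting $\varepsilon\to0$ and then $\eta\to0$ gives $\|\Pi_n(\frac34)h_\zeta(T)\|\to\|\Pi_{n'}(\frac14)h\|$. By dominated convergence in $\zeta$,
$$\lim_{\varepsilon\to0}D_n(\varepsilon)=\|\Pi_{n'}(\tfrac14)h\|-\|\Pi_n(\tfrac14)h\|.\tag{16}$$

**Step 4: Baire category.** The set
$$\mathcal O_j=\{(V,h):\ D_n(\varepsilon)>j(\omega(\varepsilon)+\varepsilon)\ \text{for some }n\text{ and some }\varepsilon<1/j\}$$
is open. It is also dense. Indeed, any $V$ can be approximated by a finite-gap potential, which has a double eigenvalue at $\xi=\frac12$. After an arbitrarily small change of $h$, and possibly an exchange of $n$ and $n'$, the limit (16) is positive. Such a pair lies in every $\mathcal O_j$.

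So the pairs in $\bigcap_j\mathcal O_j$ with all gaps open form a residual set. For each such pair and all large $j$, (15) gives an $\varepsilon_j<1/j$ at which the error exceeds $j\,\omega(\varepsilon_j)$ for every $\mathcal N$. ∎
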